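# On completeness of the algebra of symmetries and of recursion operators for field and lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all local symmetries and all rational recursion operators of every nontrivial flow in four families of scalar Lax hierarchies of arbitrary order. In particular, the first master symmetry of the hereditary algebra is local only for the Kaup–Broer and Toda hierarchies.

## 1. Introduction

Gürses, Karasu and Sokolov [1] showed how to obtain a recursion operator from a Lax representation. Błaszak [2] extended their method to two nonstandard families of field systems and to lattices, and added the scaling symmetry needed for the hereditary algebra. These constructions do not tell whether other symmetries exist, which master symmetries are local, or whether there are other recursion operators.

Complete lists of symmetries are known for individual equations, see for example [3,4]. The symbolic method gives results in all orders for scalar equations and for some two-component classes [5–7]. Sergyeyev's theory [8] describes the leading terms of time-dependent symmetries of systems whose leading matrix has distinct nonzero eigenvalues. This hypothesis often fails for Lax flows. For the $q$-th Gelfand–Dikii flow of order $N\ge3$, the leading dispersion coefficients are $(1-\omega^q)/(1-\omega)^q$, with $\omega^N=1$, $\omega\ne1$. Some of them vanish when $\gcd(q,N)>1$, and they are repeated when $q$ is odd.

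Here we answer the three questions for the four unreduced families of [2], for every order and every nontrivial flow. We use plane waves, as in the symbolic method, but on a generic constant background, where these degeneracies disappear. The main step is to show that every autonomous symmetry vanishing on constants obeys Whitham's conservation of waves [9]. This forces its dispersion law to be a difference $X(p)-X(s)$, a form familiar from the work of Zakharov and Schulman [10].

## 2. Preliminaries

We work over $\mathbb C$ with the Lax operators

- **(i)** $L=\partial^N+u_{N-2}\partial^{N-2}+\dots+u_0$, $N\ge2$,
- **(ii)** $L=\partial^N+u_{N-1}\partial^{N-1}+\dots+u_0+\partial^{-1}u_{-1}$, $N\ge1$,
- **(iii)** $L=u_N^N\partial^N+u_{N-1}\partial^{N-1}+\dots+u_0+\partial^{-1}u_{-1}+\partial^{-2}u_{-2}$, $N\ge1$,
- **(iv)** $L=\mathcal E^a+u_{a-1}\mathcal E^{a-1}+\dots+u_{-b}\mathcal E^{-b}$, $a,b\ge1$.

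Here $\partial=\partial_x$, and $\mathcal E$ is the shift of the lattice variable, also called $x$. Put $\rho=0,1,2,0$ in the four cases, $\nu=N$ for fields and $\nu=1$ for lattices. The flows
$$K_n=[A_n,L],\qquad A_n=(L^{n/\nu})_{\ge\rho},$$
are local, commute, and vanish on constant operators [11–14]. They are zero for $n\le0$, for $N\mid n$ in (i), and for $n=1$ in (iii). We fix a *nontrivial flow* $K=K_q$. This means $K_q\neq0$, and $q\ge2$ for fields.

A *local vector field* is a function of $x$, $t$ and finitely many derivatives or shifts of the fields, holomorphic near a point where the fields are constant. In (iii) we require $u_N\ne0$ there. For lattices we require polynomial dependence on $x$. A vector field is *autonomous* if it does not contain $x$ or $t$ explicitly. With $[F,G]=G'[F]-F'[G]$, a *symmetry* satisfies
$$\partial_tG=[G,K].$$
From now on, $\partial_xG$ and $\partial_tG$ denote derivatives in the explicit variables.

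The shift and the scaling of $L$ give the vector fields
$$\tau_{-1}=1,\qquad \tau_0=L+\tfrac1N[x\partial,L]\ \ \text{(fields)},\qquad \tau_0=L+\tfrac1a[x,L]\ \ \text{(lattices)}.$$
The Kaup–Broer hierarchy, (ii) with $N=1$, and the Toda hierarchy, (iv) with $a=b=1$, also have a classical local master symmetry $\tau_1$ [15,16]. It is written out in Examples 1 and 3. These vector fields satisfy
$$[\tau_j,K_n]=\tfrac n\nu K_{n+j\nu},\tag{1}$$
so $\sigma_j=\tau_j+\frac q\nu tK_{q+j\nu}$ are symmetries.

In case (iii), the operators $B_{-1}=\partial$, $B_0=x\partial-\frac12$ and $B_1=x^2\partial-x$ preserve the span of $1$ and $x$. Hence $\operatorname{ad}B_j$ preserves the form of $L$ and commutes with the projection $(\cdot)_{\ge2}$. The vector fields $e_j=[B_j,L]$ therefore commute with all $K_n$, and
$$[e_i,e_j]=(i-j)e_{i+j},\qquad \partial_xG=[G,e_{-1}].$$

**Theorem 1.** *The local symmetries of a nontrivial flow form the space $\mathcal K$ with the following basis.*

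| case | Lax flows | other elements |
|---|---|---|
| (i) | $K_n$, $n\ge1$, $N\nmid n$ | $\sigma_{-1},\sigma_0$ |
| (ii) | $K_n$, $n\ge1$ | $\sigma_{-1},\sigma_0$, and $\sigma_1$ if $N=1$ |
| (iii) | $K_n$, $n\ge2$ | $\sigma_{-1},\sigma_0,e_{-1},e_0,e_1$ |
| (iv) | $K_n$, $n\ge1$ | $\sigma_{-1},\sigma_0$, and $\sigma_1$ if $a=b=1$ |

If a $t$-independent local $\tau$ satisfies $[\tau,K_q]=K_{q+j\nu}$, then $\tau+tK_{q+j\nu}$ is a symmetry. So the theorem shows that no master symmetry with $j\ge1$ is local, apart from $\tau_1$ in the two exceptional hierarchies.

The recursion operator of [1,2] is
$$\phi(\delta L)=\delta L\,L+[R,L].\tag{2}$$
The remainder $R$ is the differential or shift operator determined by requiring that the result be a variation of $L$. We use the known fact that $\phi$ is invariant under the flows [1,2,15].

**Theorem 2.** *Every rational recursion operator of a nontrivial flow is a rational function of $\phi$ with constant coefficients.*

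The class of rational operators is specified in Section 5.

## 3. Dispersion properties of Lax equations

Let $r$ be the number of fields and $c\in\mathbb C^r$ a constant background. Let $l(p)$ and $A_n(p)$ be the symbols of $L$ and $A_n$ at $c$. Put $y=p$ for fields and $y=\log p$ for lattices. A prime on a symbol means $d/dy$.

Let $\mathcal A$ be the span of the $K_n$, together with $e_{-1}$ in case (iii). To $Y\in\mathcal A$ we attach linearly a polynomial $A_Y(p)$, equal to $A_n$ for the nonzero $K_n$ and to $p$ for $e_{-1}$. If $A_Y\in\mathbb C[l]$, then $Y=0$. In (i) this follows by comparing degrees, and in the other cases from the pole of $l$ at $0$.

A *mode* is a pair $(p,s)$ with $p\ne s$ and $l(p)=l(s)=z$. Its wave number is $k=y(p)-y(s)$. We write formulas for fields. For lattices, $s+k$ is replaced by $e^ks$, and algebraic dependence on $k$ means dependence on $e^k$.

Cleared of denominators, the equation $(l(s+k)-l(s))/k=0$ has degree $r$ in $s$. At $k=0$ its roots are the critical points of $l$, together with $s=0$ in case (iii).

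Let $G^{(d)}$ denote the $d$-th Fréchet derivative of $G$ at $c$. A plane wave is a variation $\delta L=e^{kx}v(\partial)$. Its symbol $v(s)$ is a polynomial of degree less than $r$, divided in the four cases by $1$, $s+k$, $(s+k)^2$ or $s^b$. For generic $k$, the values of $v$ at the $r$ modes are therefore coordinates on plane waves.

Linearizing $Y=[A,L]\in\mathcal A$, with $\delta A=e^{kx}w(\partial)$, gives
$$(Y^{(1)}(k)v)(s)=\big(A_Y(s+k)-A_Y(s)\big)v(s)-w(s)\big(l(s+k)-l(s)\big).\tag{3}$$
So $Y^{(1)}(k)$ is diagonal in these coordinates, with eigenvalues
$$\lambda_Y=A_Y(p)-A_Y(s).$$
Write $Y^{(1)}(k)=kV_Y+O(k^2)$, and put $\lambda=\lambda_K$, $V=V_K$.

A vector field $\xi$ on the space of backgrounds will act on functions of a mode *at fixed $z$*. We write $\bar\partial_\xi$ for the derivative at fixed $k$, and $F_k$ for the derivative of $F$ in $k$ at fixed $c$. Thus $\xi F=\bar\partial_\xi F+F_k\,\xi k$.

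**Lemma 1.** *For generic $c$ the following hold.*

(a) *The curves of ordered pairs and of ordered triples of distinct points in a fibre of $l$ are irreducible.*

(b) *Every $Y\in\mathcal A$ obeys the conservation of waves*
$$\xi\lambda_Y=(V_Y\xi)k.\tag{4}$$

(c) *$K^{(1)}(k)$ has simple spectrum for generic $k$, and $\lambda_k$ is not constant.*

*Proof.* (a) Up to normalization, the numerators of $l'$ contain one of the families $p^m+\alpha p+\beta$, $p^m+\alpha p^{m-1}+\beta$ or $p^2+\beta$, unless $l'$ is linear. So the critical points are simple, and varying $c$ permutes them by the full symmetric group.

The differential of a critical value with respect to $c$ is evaluation at the critical point. Hence the finite critical values are distinct. The monodromy group of $l$ is thus transitive and generated by transpositions, so it is the full symmetric group. This proves (a).

(b) Let $l_\xi$ and $A_\xi$ be the derivatives of $l$ and $A=A_Y$ at fixed $p$. To first order in $k$, (3) reads
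$$l_{V_Y\xi}=A'l_\xi-A_\xi l'.\tag{5}$$
At fixed $z$ we have $\xi y=-l_\xi/l'$, so $\xi A=A_\xi+A'\xi y=(V_Y\xi)y$. Subtracting these identities at $p$ and $s$ gives (4).

(c) If $r=1$, then $\lambda=A_q(k/2)-A_q(-k/2)$ has degree $q\ge3$. Let $r\ge2$.

The monodromy of the $r$ modes over the space of $(c,k)$ is transitive by (a). Near $k=0$ it contains all permutations of the critical points. Hence it is doubly transitive. If two eigenvalues coincide identically, then all do, and $V$ is scalar. Taking $\xi=\partial/\partial u_0$ in (5), we conclude that
$$A_q'-\tfrac q\nu A_{q-\nu}\,l'\quad\text{is independent of }p.$$
This is impossible, for the following reasons.

- For fields with $A_{q-N}=0$, the expression has degree $q-1\ge1$.
- In (ii) and (iii) with $q-N\ge\rho$, the coefficient of $p^\rho$ in $A_{q-N}$ is generically nonzero, as $l=(p+1)^N$ shows. Since $l'$ has a pole of order $\rho+1$, the expression has a pole at $0$.
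- In (iv), $A_{q-1}(0)$ contains $u_0^{q-1}$, so again there is a pole at $0$.
- In (i) with $q>N\ge3$, the expression equals $\frac qN(l^{q/N-1})_{<0}\,l'-(l^{q/N})'_{<0}$. Its coefficient of $p^{N-2}$ is $q\operatorname{res}l^{q/N-1}$. This residue contains $u_{N-2}^iu_{N-3}^j$ with nonzero coefficient whenever $2i+3j=q-N+1$.

Finally, suppose that $\lambda$ is affine in $k$. For fields, all eigenvalues then coincide. For lattices, $\lambda$ is algebraic in $e^k$, hence constant, and the same conclusion follows. ∎

We record two consequences. First,
$$\bar\partial_\xi\lambda=\big((V-\lambda_k)\xi\big)k.\tag{6}$$
Here $V-\lambda_k$ is invertible at a generic mode. The covector $\xi\mapsto\xi k$ is nonzero there, since $\partial k/\partial u_0=-\partial_zk$.

Second, for $d\ge2$ and any constants $\alpha,\beta$, no branches of $\lambda$ satisfy an identity
$$\beta+\lambda(k_1)+\dots+\lambda(k_d)=\lambda(\alpha+k_1+\dots+k_d).\tag{7}$$
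Indeed, differentiating in $k_1$ and in $k_2$ would make $\lambda_k$ constant.

**Lemma 2.** *Let $F$ be a rational function on one of the curves of Lemma 1(a), depending meromorphically on $c$. If $\xi F=0$ for all $\xi$, then $F=f(z)$, where $f$ is rational and independent of $c$.*

*Proof.* A branch of $F$ is an algebraic function $f(z)$ independent of $c$. For every nearby $c$, its finite branch points are critical values of $l$. A change of $u_0$ translates all these values, so $f$ has no finite branch points and is rational. Irreducibility gives $F=f(z)$ on the whole curve. ∎

**Lemma 3.** (a) *A symmetry with $G^{(0)}=G^{(1)}=0$ at one generic background is zero.*

(b) *Every symmetry is polynomial in $x$ and $t$.*

*Proof.* Up to any fixed degree, the Taylor coefficients of $G$ at $c$ are finitely many functions of $x,t$. They satisfy a linear system with constant coefficients. Call $(\alpha,\beta)$ an *exponent* of such a system if it has a nonzero solution $e^{\alpha x+\beta t}g$ with $g$ independent of $x,t$.

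For fields, the exponents are the common zeros of the maximal minors, and these minors annihilate all solutions. We apply the Nullstellensatz. If there are finitely many exponents, all solutions are annihilated by nonzero polynomials $P(\partial_x)$ and $Q(\partial_t)$. If there are none, zero is the only solution.

For lattices, solutions of bounded degree in $x$ satisfy a finite linear system of ordinary differential equations in $t$. The same conclusions then hold, and only $\alpha=0$ need be considered.

(a) The lowest nonzero term $G^{(d)}$, $d\ge2$, satisfies the symmetry equation for the linear flow $K^{(1)}$. An exponent of that equation would give (7).

(b) For an exponent of the system for $G^{(0)},G^{(1)}$ we have $K^{(1)}(\alpha)g^{(0)}=\beta g^{(0)}$ and
$$g^{(1)}(k)\big(\beta+K^{(1)}(k)\big)-K^{(1)}(k+\alpha)g^{(1)}(k)=K^{(2)}(g^{(0)},\cdot).$$

If $g^{(0)}=0$, the irreducible curve $\{(k,\lambda)\}$ is invariant under translation by $(\alpha,\beta)$. For fields it is not a line, so $(\alpha,\beta)=0$. For lattices $\alpha=0$, which forces $\beta=0$.

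If $g^{(0)}\ne0$, then $(\alpha,\beta)$ lies on this curve. Apart from finitely many points, $\beta$ is a simple eigenvalue belonging to a mode. Put $k=0$ and apply the left eigenvector of that mode. This gives $\bar\partial_\xi\lambda=0$ there for all $\xi$, which by (6) happens at finitely many modes only.

So there are finitely many exponents, and part (a) gives $P(\partial_x)G=Q(\partial_t)G=0$. If $G$ were not polynomial, there would be a nonzero symmetry $e^{\alpha x+\beta t}g$ with $g$ autonomous and $(\alpha,\beta)\ne0$. Scaling it would give symmetries of the same order with exponents $(e^\varepsilon\alpha,e^{q\varepsilon}\beta)$ for all small $\varepsilon$. By (a), this contradicts finiteness. ∎

## 4. Determination of the algebra of symmetries

The general argument uses two properties of $l$, which are verified for each family in Sections 4.1–4.3.

**(A)** Let $X$ be a Laurent polynomial, or a polynomial in case (i). If $X(p)-X(s)$ is bounded on modes with bounded $k$, then $X-A_Y\in\mathbb C[l]$ for some $Y\in\mathcal A$.

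**(B)** Suppose that on an open set of backgrounds
$$\Theta:=\frac{f(l)-g}{l'}=A_Y+\eta(l).\tag{8}$$
Here the polynomial $f$ and $Y\in\mathcal A$ are independent of $c$, while the variation $g$ of $l$ and the polynomial $\eta$ may depend on $c$. Then $\deg f\le2$ for the Kaup–Broer and Toda hierarchies, and $\deg f\le1$ otherwise.

**Lemma 4.** *An autonomous symmetry $G$ that vanishes on constants belongs to $\mathcal A$.*

*Proof.* The matrix $G^{(1)}(k)$ commutes with $K^{(1)}(k)$, so it is diagonal in mode coordinates. Let $\mu(p,s)$ be its eigenvalue. Applying the matrix to $v=1$ shows that $\mu$ is a Laurent polynomial in $p,s$, and a polynomial in case (i).

Being an eigenvalue, $\mu$ is bounded for bounded $k$. It tends to zero with $k$, because $G^{(1)}(0)=0$. Write $G^{(1)}(k)=kU+O(k^2)$, and note that $[U,V]=0$.

Evaluate the bilinear part of $[K,G]=0$ on two waves: the eigenvector of a mode with wave number $k$, and $e^{\kappa x}\xi$. Take the coordinate of the result along the neighbouring mode with wave number $k+\kappa$. Denote the corresponding coordinates of the second derivatives by $K^{(2)}(\xi)$ and $G^{(2)}(\xi)$. Then
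$$\begin{aligned}&\big(\lambda(k+\kappa)-\lambda(k)\big)G^{(2)}(\xi)-G^{(2)}\big(K^{(1)}(\kappa)\xi\big)\\&\qquad=\big(\mu(k+\kappa)-\mu(k)\big)K^{(2)}(\xi)-K^{(2)}\big(G^{(1)}(\kappa)\xi\big).\end{aligned}\tag{9}$$

At $\kappa=0$ these coordinates equal $\bar\partial_\xi\lambda$ and $\bar\partial_\xi\mu$. The first order in $\kappa$, together with (6), therefore gives
$$\bar\partial_{(\lambda_k-V)\xi}\,\mu=\bar\partial_{(\mu_k-U)\xi}\,\lambda=\big((U-\mu_k)(\lambda_k-V)\xi\big)k .$$
Since $\lambda_k-V$ is invertible, it follows that
$$\xi\mu=(U\xi)k\quad\text{for all }\xi.\tag{10}$$

Wave numbers add up to zero around a cycle in a fibre of $l$, modulo $2\pi i$ for lattices. By (10) and Lemma 2, the sums
$$S=\mu(p_1,p_2)+\mu(p_2,p_1),\qquad T=\mu(p_1,p_2)+\mu(p_2,p_3)+\mu(p_3,p_1)$$
are rational functions of $z$ independent of $c$. (There is no $T$ when $\deg l=2$.)

Let $p_1$ and $p_2$ collide at a critical point. Then $S\to0$. The critical value moves with $c$, so $S=0$. The same collision now gives $T=0$.

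Consequently $\mu=X(p)-X(s)$, where
$$X(p)=\frac1{\deg l}\sum_{s\ne p,\ l(s)=l(p)}\mu(p,s).$$
This is a rational function with poles only at the poles of $l$. Fix one generic $c$. By (A), there is $Y\in\mathcal A$ with $\mu=\lambda_Y$ at $c$. Lemma 3(a) gives $G=Y$. ∎

**Lemma 5.** *A symmetry $G$ with $\partial_xG,\partial_tG\in\mathcal A$ belongs to $\mathcal K$.*

*Proof.* Write $G=xY+tZ+W$, with $Y,Z\in\mathcal A$ and $W$ autonomous. Let $g=W(c)$. We regard $g$ both as a vector field on backgrounds and as a variation of $l$.

Each $\tilde K_n=[G,K_n]$ is an autonomous symmetry vanishing on constants. By Lemma 4, it lies in $\mathcal A$. Its linear part is
$$\tilde K_n^{(1)}=(\partial_kK_n^{(1)})\,Y^{(1)}+[K_n^{(1)},W^{(1)}]+\bar\partial_gK_n^{(1)}.$$
Define a vector field $\delta$ on the space of pairs (background, mode) by $\delta c=g$ and $\delta k=\lambda_Y$. The diagonal entries of the last formula give
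$$\delta\lambda_{K_n}=\lambda_{\tilde K_n}.\tag{11}$$
In the coordinates $(c,z)$,
$$\delta=g+F\partial_z,\qquad F=\frac{\lambda_Y-gk}{\partial_zk}.$$

We claim that $\xi F=0$ for all $\xi$. At fixed $c$, let $E$ be the span of the functions $\xi k$ and $(\xi F)\partial_zk$, over all $\xi$. Its dimension is at most $2r$. We have $[\xi,\delta]=[\xi,g]+(\xi F)\partial_z$. Writing $V_n=V_{K_n}$ and using (4) and (11), we obtain
$$\begin{aligned}
(V_{\tilde K_n}\xi)k&=\delta\big((V_n\xi)k\big)+(V_n[\xi,g])k+(\xi F)\,\partial_z\lambda_{K_n},\\
\delta\big((V_n\xi)k\big)&=(V_YV_n\xi)k-[V_n\xi,g]k-\big((V_n\xi)F\big)\partial_zk .
\end{aligned}$$
Hence $(\xi F)\partial_z\lambda_{K_n}\in E$ for every $n$. The nonzero functions $\lambda_{K_n}$ are linearly independent and odd under $p\leftrightarrow s$. Their derivatives therefore span an infinite-dimensional space, which proves the claim.

By Lemma 2, $F=f(z)$ with $f$ independent of $c$. Finite poles of $F$ can lie only over critical values or zeros of $\partial_zk$. These move when $u_0$ is changed, so $f$ is a polynomial.

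The identity $\delta z=g(p)+l'(p)\delta y$ gives $\delta y=\Theta(p)$, with $\Theta$ as in (8), and likewise at $s$. Since $\delta k=\lambda_Y$, the function $\Theta-A_Y$ is constant on fibres. It equals $\eta(l)$ for a rational $\eta$. Where $l$ is finite, $\Theta$ has at most simple poles, and only at critical points. Hence $\eta$ is a polynomial, and (8) holds.

Conversely, an identity (8) determines $\delta y$, and so determines $f$. Substitution gives $f=1$ for $\sigma_{-1}$ and $f=z$ for $\sigma_0$. It gives $f=z^2$ for $\sigma_1$ (Examples 1 and 3). By (B), we can subtract a combination of the $\sigma_j$ and assume $f=0$.

Now (8) shows that $g$ vanishes at all critical points of $l$. In (i), (ii) and (iv), counting zeros gives $g=0$, and then $Y=0$. In (iii) it gives $g=-\gamma pl'$, and then $Y=\gamma e_{-1}$. In particular $\gamma$ is constant, and subtracting $\gamma e_0$ makes $g$ and $Y$ zero.

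Thus $\delta=0$, and (11) gives $Z=[G,K]=0$. Lemma 4 finishes the proof. ∎

*Proof of Theorem 1.* By Lemma 3(b), we may use induction on the degree in $x,t$ and assume $\partial_xG,\partial_tG\in\mathcal K$.

The derivatives of $[G,K_n]$ in $x$ and $t$ lie in $\mathcal A$, so $[G,K_n]\in\mathcal K$ by Lemma 5. Consequently, for all $n$, both $[\partial_xG,K_n]$ and $[\partial_tG,K_n]$ lie in the finite-dimensional space $\partial_x\mathcal K+\partial_t\mathcal K$. By (1) with large $n$, neither $\partial_xG$ nor $\partial_tG$ contains any $\sigma_j$.

In cases (i), (ii) and (iv), Lemma 5 now applies to $G$. Case (iii) is completed in Section 4.2. ∎

### 4.1. Field systems (i) and (ii)

For (A), in case (ii) first subtract a polynomial in $l$ to remove the pole of $X$ at $0$. Every polynomial in $p$ is a combination of $1$ and the $A_n$. In case (i), the $A_n$ with $N\mid n$ are powers of $l$.

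For (B), put $\zeta=l^{1/N}=p+h_0+h_1p^{-1}+\cdots$. Then
$$\frac{dp}{d\zeta}=1+h_1\zeta^{-2}+O(\zeta^{-3}),$$
and $h_1$ is a nonconstant function of $c$. At infinity, $A_n=\zeta^n+O(1)$ and $g/l'=O(1)$. So (8) becomes
$$\tfrac1Nf(\zeta^N)\,\zeta^{1-N}\big(1+h_1\zeta^{-2}+\cdots\big)=\sum\gamma_n\zeta^n+\eta(\zeta^N)+O(1),\tag{12}$$
with constant $\gamma_n$.

Let $f$ have degree $m$ and leading coefficient $f_m$, and put $e=N(m-1)-1$. On the left, the coefficient of $\zeta^e$ is $f_mh_1/N+\mathrm{const}$.

If $N\ge2$ and $m\ge2$, then $e\ge1$ and $N\nmid e$. The coefficient on the right is then constant, a contradiction.

If $N=1$ and $m\ge3$, then $e=m-2\ge1$ and $h_1=u_{-1}$. At $p=0$ we have $l'\sim-l^2/u_{-1}$. By (8), $\eta$ has leading term $-f_mu_{-1}z^{m-2}$. Now (12) makes $2f_mu_{-1}$ constant, again a contradiction.

*Example 1.* For the Kaup–Broer operator $L=\partial+u+\partial^{-1}v$,
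$$K_2=\begin{pmatrix}u_{xx}+2uu_x+2v_x\\-v_{xx}+2(uv)_x\end{pmatrix},\qquad \tau_1=xK_2+\begin{pmatrix}2u_x+u^2+4v\\4uv-3v_x\end{pmatrix}.$$
Identity (8) holds with $f=z^2$, $g=u^2+4v+4uv/p$, $A_Y=p^2+2up$ and $\eta=-v$.

### 4.2. Field systems (iii)

There is a branch of modes on which $p,s\to0$, $k\to0$ and $s/p\to-1$. Boundedness on this branch forces a pole of $X$ at $0$ to have even order. Subtracting powers of $l$ repeatedly, we make $X$ a polynomial. It is then a combination of $1$, $p$ and the $A_n$. This proves (A).

If $\deg f=m\ge2$, then $\Theta$ has a pole of odd order $2m-3$ at $0$. A pole of $A_Y+\eta(l)$ there has even order. This proves (B).

It remains to treat $G$ whose derivatives lie in $\mathcal A+\langle e_0,e_1\rangle$. Since $\partial_x\partial_tG=\partial_t\partial_xG=0$, we have $\partial_tG\in\mathcal A$. Subtracting a multiple of $e_1$ removes $e_0$ from $\partial_xG$. By Lemma 5, we need only exclude the case
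$$\partial_xG\in e_1+\mathcal A.$$

Let $\gamma$ be the coefficient of $e_{-1}$ in $\partial_tG$, and consider the symmetry $H=[G,e_1]$. Modulo $\mathcal A$,
$$\partial_x^2H=2[e_0,e_1]+4[e_1,e_0]+2[G,e_{-1}]=4e_1 .$$
Thus $\partial_x^3H=8e_0$, while $\partial_tH=-2\gamma e_0$. On a constant background, the $u_{-2}$-component of $e_0$ is $2u_{-2}$.

On the branch through $(0,0)$, the equation $l(p)=l(s)$ gives
$$p+s=\frac{u_{-1}}{4u_{-2}}k^2+O(k^3).$$
Writing $A_q=\alpha_2p^2+\alpha_3p^3+\cdots$, we obtain
$$\lambda=\omega k^3+O(k^4),\qquad 4\omega=\alpha_3+\alpha_2\frac{u_{-1}}{u_{-2}}.$$

The left eigenvector $v\mapsto p^2v(s)$ is holomorphic at $k=0$, where it selects the $u_{-2}$-component. Apply it, with $k$ replaced by $\partial_x$, to the polynomial solution $H^{(0)}$ of the linearized equation. The result is $-4\gamma u_{-2}=16\omega u_{-2}$, so $\omega$ is constant.

But $\alpha_2=\binom q2\ne0$ at $l=(p+1)^N$. Hence $\omega$ has a pole along $u_{-2}=0$. This contradiction completes case (iii).

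*Example 2.* Reductions are not covered by Theorem 1, and their algebras can be much larger. Take the non-Hamiltonian reduction $u_{-1}=u_{-2}=0$ of [2], and put $\psi=(1,x)^T$. For $C\in gl_2[z]$, let $B_C$ be the scalar differential operator of order at most one with $B_C\psi=C(L)\psi$. Then $e_C=[B_C,L]$ is local, and
$$[e_C,K_n]=[M,L],\qquad M=[B_C,L^{n/N}]_{\ge2}-B_C'[K_n]+[A_n,B_C].$$
The differential operator $M$ has order at most one, and $M\psi=C(L)A_n\psi=0$. So $M=0$. Evaluation on $\psi$ likewise gives $[e_C,e_D]=e_{[C,D]}$.

For $C=h(z)E_{12}$ on a constant background, the $u_N$-component of $e_C$ is $2h(u_0)u_Nx+\mathrm{const}$. Every nonzero ideal of $sl_2[z]$ contains such a $C$ with $h\neq0$. So every flow of this reduction has a copy of $sl_2[z]$ among its local symmetries. Nonlocal loop algebras for constrained KP hierarchies were constructed in [17].

### 4.3. Lattice systems (iv)

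For each $a$-th root of unity $\omega\ne1$, there is a branch of modes with $p,s\to\infty$ and $e^k\to\omega$. So the order of a pole of $X$ at infinity is a multiple of $a$. We remove this pole by subtracting powers of $l$.

In the same way, the order of a pole at $0$ is a multiple of $b$. We remove it by subtracting the functions $(l^n)_{<0}=l^n-A_n$, which also satisfy the hypothesis of (A). A constant remains, which proves (A).

For (B), write $Y=\sum\gamma_nK_n$ and $\Gamma(z)=\sum\gamma_nz^n$. Then (8) gives
$$\frac{f(l)}{l'}=(\Gamma+\eta)(l)+O(p^{-1})\ \ \text{at }\infty,\qquad \frac{f(l)}{l'}=\eta(l)+O(1)\ \ \text{at }0.\tag{13}$$
Let $m=\deg f\ge2$.

If $a\ge2$, then at infinity
$$\frac l{l'}=\frac1a+\frac{u_{a-1}}{a^2}\,p^{-1}+\cdots.$$
So $f(l)/l'-f_ml^{m-1}/a$ has a pole of order $a(m-1)-1$. This is positive and not divisible by $a$, contrary to (13).

If $b\ge2$, the same argument applies at $0$, using
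$$\frac l{l'}=-\frac1b-\frac{u_{1-b}}{b^2u_{-b}}\,p+\cdots.$$

If $a=b=1$, then $l'=\pm\sqrt{(z-u_0)^2-4u_{-1}}$ at the two ends. Subtracting the two relations (13) gives
$$\Gamma(z)=\frac{2f(z)}{\sqrt{(z-u_0)^2-4u_{-1}}}+O(1).$$
For $m\ge3$, the coefficient of $z^{m-2}$ on the right is $2(f_{m-1}+u_0f_m)$, which is not constant. This proves (B).

*Example 3.* For the Toda operator $L=\mathcal E+u+v\mathcal E^{-1}$,
$$\tau_1=2xK_1+\begin{pmatrix}u(x)^2+3v(x+1)+v(x)\\2v(x)\,[u(x)+u(x-1)]\end{pmatrix}.$$
Identity (8) holds with $f=z^2$, $g=u^2+4v+4uv/p$, $A_Y=2(p+u)$ and $\eta=u-z$.

*Remark.* Polynomial dependence on the lattice variable is a real restriction. For $a\ge2$, every nonconstant function $h(x)$ of period $a$ gives a further symmetry $[h,L]$. We do not classify symmetries with such oscillating coefficients.

## 5. Recursion operators

We call an operator *rational* if it is built from matrix differential or difference operators with autonomous local coefficients by sums, products and inversions. Only operators whose symbol on a generic background is nondegenerate may be inverted. The operator $\phi$ belongs to this class.

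At a generic background, a rational operator $\Phi$ has a Taylor expansion whose terms $\Phi^{(d)}$ have rational symbols. Operator identities are understood as identities of these expansions. A *recursion operator* satisfies $\Phi'[K]=[K',\Phi]$. This condition is preserved by sums, products and inversions.

*Proof of Theorem 2.* In degree zero, $\Phi^{(0)}(k)$ commutes with $K^{(1)}(k)$. Its eigenvalue $\chi$ is therefore a rational function on the curve of modes.

In degree one, take the same coordinate as in Lemma 4. This gives (9), with $\mu$ and $G^{(2)}$ replaced by $\chi$ and $\Phi^{(1)}$, and without the last term. The derivation of (10) then applies with $U=0$ and gives $\xi\chi=0$. By Lemma 2, $\chi=f(z)$ for a rational function $f$ with constant coefficients.

By (2), the operator $\phi^{(0)}$ sends $v(s)$ to
$$v(s)l(s)-w(s)\big(l(s+k)-l(s)\big),$$
where $w$ is the symbol of the remainder. Its eigenvalue on a mode is thus $z$. It follows that $f(\phi)$ is defined, and that $\Phi-f(\phi)$ is a recursion operator with no term of degree zero.

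Suppose that its lowest nonzero term has degree $d\ge1$. The invariance condition for that term is a resonance (7) among $d+1\ge2$ waves, which is impossible. Hence $\Phi=f(\phi)$. ∎
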